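\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\Hom}{\mathrm{Hom}}

\begin{document}

\title{On the Hopf orders of groups of exponent $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hopf orders in a $p$-adic group algebra $KG$ are known explicitly
when $G$ has order $p$ or $p^2$. For elementary abelian groups of
larger rank, only special families have been written down. Here we
write down all of them, for odd $p$, every rank and arbitrary
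ramification. The same closed formula yields every Hopf order when $G$
is nonabelian, of exponent $p$ and nilpotency class less than $p$.
\end{abstract}

\section{Introduction}

Let $p$ be an odd prime, and let $K$ be a complete discretely valued
field of characteristic $0$ whose residue field $k$ is perfect of
characteristic $p$. Write $R$ for its valuation ring, $\pi$ for a
uniformizer and $e$ for the absolute ramification index. Let $G$ be a
finite group. A {\em Hopf order} in $KG$ is an $R$-order that is stable
under the comultiplication and the antipode. These orders are basic to
the Galois module theory of wild extensions, and the problem of listing
them goes back to Tate and Oort \cite{TO} and to Larson \cite{La}. See
\cite{book} for an account.

The list is known for groups of order $p$ \cite{TO} and $p^2$
\cite{Gr,By,Un,To}. For $G=C_p^n$ with $n\geq 3$ there are families of
examples, due to Greither and Childs \cite{GC}, Childs and Smith
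\cite{CS}, and Byott and Elder \cite{BE}, but each is built under
conditions that are only sufficient. For nonabelian $G$ the standard
examples are the orders that Larson attached to group valuations. More
is known when $K$ has characteristic $p$ \cite{EU,Ko2}.

For abelian $G$ there is also an abstract answer: by the work of Breuil
\cite{Br} and Kisin \cite{Ki}, Hopf orders correspond to certain
lattices with a Frobenius. The difficulty is to pass from a lattice back
to a subring of $KG$. For cyclic groups this is taken up in
\cite{Ko1,MRT}. For group schemes killed by $p$, Breuil and Abrashkin
\cite{Br,Ab} give equations for the affine algebra, and Hattori
\cite{Ha} reads the ramification filtrations off the lattice. To locate
the order inside $KG$, however, one must still solve the equations and
match their solutions with the elements of $G$. In this paper we avoid
the equations and give the values of a set of generators directly.

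\subsection{Admissible Matrices}

Let $G$ have order $p^n$, exponent $p$ and nilpotency class less than
$p$. The Lazard correspondence \cite{Lz} makes the set $G$ into a Lie
algebra $L$ over $\bF_p$. If $G=C_p^n$, the bracket is zero. Fix a basis
$g_1,\ldots,g_n$ of $L$, with coordinate functions
$x_1,\ldots,x_n:L\to\bF_p$.

Consider lower triangular matrices $\Theta=(\theta_{ij})$ over the
polynomial ring $k[u]$ with
\[\theta_{ii}=u^{l_i},\qquad \deg\theta_{ij}<l_j\quad(j<i).\]
Let $\Theta^{(p)}$ be the matrix of $p$th powers of the entries. We call
$\Theta$ {\em admissible} if
\begin{enumerate}
\item[(A1)] $\Theta^{(p)}\Theta^{-1}$ has entries in $k[[u]]$,
\item[(A2)] $u^e\,\Theta\,(\Theta^{(p)})^{-1}$ has entries in $k[[u]]$,
\item[(A3)] the $k[[u]]$-span of the columns of $\Theta^{-1}$ is closed
under the bracket of $k((u))\otimes_{\bF_p}L$.
\end{enumerate}
On the diagonal, (A2) says that $(p-1)l_i\leq e$. In particular $l_i<e$.

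The rows of $\Theta$ define additive functions
$t_i=\sum_j\theta_{ij}x_j:L\to k[u]$. To move their values into $R$, put
$q=p^{n-1}$ and let $[\,\cdot\,]$ denote the Teichm\"uller lift. Given
$t=\sum_ja_ju^j\in k[u]$, expand
\[\Bigl(\sum_j[a_j^{1/q}]\,U^j\Bigr)^{q}=\sum_jc_jU^j\in W(k)[U],
\qquad\mbox{and set}\qquad t^\natural=\sum_jc_{qj}\,\pi^j\in R.\]
Now define $\tau_i:G\to R$ by $\tau_i(g)=t_i(g)^\natural$, put
$d=(p-1)(l_1+\cdots+l_n)$, and let
\begin{equation}\label{eq:H}
H_\Theta=\sum_{0\leq i_1,\ldots,i_n<p}R\cdot\frac1{\pi^{d}}
\sum_{g\in G}\tau_1(g)^{i_1}\cdots\tau_n(g)^{i_n}\,g\ \subseteq KG .
\end{equation}
We have three aims:
\begin{enumerate}
\item Prove that $H_\Theta$ is a Hopf order whenever $\Theta$ is admissible.
\item Prove that every Hopf order in $KG$ is $H_\Theta$ for exactly one
admissible $\Theta$.
\item Extend the list to every finite group whose largest normal
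$p$-subgroup has exponent $p$ and class less than $p$.
\end{enumerate}
We assume nothing about $e$ or about the roots of unity in $K$.

\subsection{Outline}
In \S2 we recall the Breuil--Kisin classification, which accounts for
(A1) and (A2), and determine when a bilinear map is integral, which
accounts for (A3). The main work is in \S3. There Theorem \ref{thm:gen}
shows that the dual of a Hopf order is generated by the images of its
lattice under Fontaine's multiplicative map $\sharp$, of which $\natural$
is a truncation. In \S4 we deduce the classification, Theorem
\ref{thm:main}, together with its extension to other finite groups, and
spell it out for order $p^3$.

\section{Hopf Orders and Lattices}

Let $K^G$ be the Hopf algebra of functions $G\to K$. A {\em model} of $G$
is an $R$-order $A\subset K^G$ that is stable under the comultiplication
and the antipode. We also use the word for the finite flat group scheme
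$\cG=\mathrm{Spec}\,A$. Linear duality $A\mapsto A^*$ is a bijection from
models to Hopf orders in $KG$. Since $A\subseteq R^G$, the order $A^*$
contains $RG$, and so it lies in $|G|^{-1}RG$. Thus
\begin{equation}\label{eq:cond}
|G|\cdot R^G\subseteq A\subseteq R^G .
\end{equation}
Throughout \S2 and \S3 we use only the additive group of $L$.

\subsection{Points with values in large rings}

Let $\cO$ be the $p$-adic completion of $R[\pi^{1/p^\infty}]$. Its tilt
$\cO^\flat$ is the $u$-adic completion of $k[[u]][u^{1/p^\infty}]$, where
$u=(\pi,\pi^{1/p},\ldots)$. The map $\sharp:\cO^\flat\to\cO$ is
multiplicative, sends $u$ to $\pi$ and $a\in k$ to $[a]$, and satisfies
\begin{equation}\label{eq:sharp}
(a+b)^\sharp=\lim_{r\to\infty}
\bigl((a^{1/p^r})^\sharp+(b^{1/p^r})^\sharp\bigr)^{p^r}.
\end{equation}
Put $\varpi=u^e$. Then $\sharp$ induces a ring isomorphism
$\cO^\flat/\varpi\cong\cO/p$. We normalize valuations by $v(\pi)=v(u)=1$.
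Let $\fS=W(k)[[u]]$, with Frobenius $\varphi(u)=u^p$, and let $E\in\fS$ be
the Eisenstein polynomial of $\pi$. We embed $\fS$ in $W(\cO^\flat)$ by
$u\mapsto[u]$. Then $E$ generates the kernel of Fontaine's map
$\theta:W(\cO^\flat)\to\cO$, and $E\equiv\varpi\bmod p$.

A {\em test ring} is a $p$-torsion-free quasiregular semiperfectoid
$\cO$-algebra $S$. Any $p$-torsion-free quasisyntomic $\cO$-algebra has a
quasisyntomic cover by a test ring, obtained by adjoining compatible
$p$-power roots of all its elements \cite[\S4]{BMS}. A {\em geometric
point} of $S$ is an $\cO$-algebra map $S\to\cO_\Omega$, with $\Omega$ a
complete algebraically closed extension of $\cO[1/p]$. Since a nonzero
Banach algebra has nonempty spectrum, idempotents of $S[1/p]$ are
determined by their values at geometric points. The same therefore holds
for $K$-algebra maps $K^L\to S[1/p]$.

Let $\Prism_S$ be the initial prism of $S$. It is a $\delta$-ring over
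$W(S^\flat)$, its distinguished ideal is $(E)$, and
$W(S^\flat)\to\Prism_S/E$ is $\theta$ followed by the structure map
$S\to\Prism_S/E$. Put $D_S=\Prism_S/p$. For $S=\cO_\Omega$ this is
$\cO_\Omega^\flat$. We use the following published results.

\begin{enumerate}
\item[(P1)] \cite[\S7, \S12]{BS} The ring $\Prism_S/E$ is $p$-completely
faithfully flat over $S$, and $\varphi:\Prism_S\to\Prism_S/E$ has image
$S$. In particular $\Prism_S$ has no $p$-torsion, $D_S$ is $u$-adically
complete without $u$-torsion, and $S/p\to D_S/\varpi$ is injective. Both
$\Prism_S$ and $D_S$ are sheaves for the quasisyntomic topology.

\item[(P2)] \cite[Thm 9.1]{BS} The solutions of $w^p=w$ in $D_S[1/u]$
correspond naturally to the locally constant functions
$\mathrm{Spec}\,S[1/p]\to\bF_p$.

\item[(P3)] \cite[\S4, Thm 4.74]{ALB} Over a quasisyntomic ring, the
functor
\[X\mapsto\mathcal Ext^1(X,\cO^{\rm pris})
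=\mathcal Hom(T_pX,\cO^{\rm pris})\]
is an antiequivalence from $p$-divisible groups to admissible prismatic
Dieudonn\'e crystals. It commutes with base change and sends
$\bQ_p/\bZ_p$ to $\cO^{\rm pris}$. Over a test ring these crystals are
$\Prism_S$-modules with a Frobenius.

\item[(P4)] \cite[Thm 2.3.5]{Ki}, \cite[\S5.2]{ALB} For a $p$-divisible
group $X$ over $R$, let $\fM(X)$ be the value of its crystal on $(\fS,E)$.
A finite flat commutative $R$-group scheme $\cG$ of order $p^n$ killed by
$p$ is the kernel of an isogeny $X\to X'$. The functor
$\cG\mapsto P=\fM(X)/\fM(X')$ is an antiequivalence onto the free
$k[[u]]$-modules $P$, of rank $n$, with a semilinear $\varphi$ whose image
spans a submodule containing $\varpi P$.
\end{enumerate}

Write $\Hom_\varphi$ for the linear maps that commute with Frobenius. The
next statement is a prismatic form of Breuil's description of points. Far
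more general results of this kind appear in \cite{Mo,MM}. We derive the
case that we need.

\begin{prop}\label{prop:points}
For $\cG$ and $P$ as in {\rm(P4)} and any test ring $S$, there is a
natural isomorphism $\cG(S)\cong\Hom_\varphi(P,D_S)$.
\end{prop}

\begin{proof}
By (P3), $T_pX(S)=\Hom_\varphi(\fM(X),\Prism_S)$. We claim that every
element of $\Hom_\varphi(\fM(X),D_S)$ lifts to this group after a
quasisyntomic cover of $S$. It then follows that $X[p]=T_pX/p$ is the sheaf
$S\mapsto\Hom_\varphi(\fM(X),D_S)$, and the proposition results on taking
the kernel of $X[p]\to X'[p]$. Naturality in $\cG$ holds because any
homomorphism extends to suitably chosen isogenies.

Frobenius is bijective on $W(\cO^\flat)$. So
$\fM(X)\otimes_\fS W(\cO^\flat)$ has a basis, written as a column $m$, with
$\varphi(m)=\mathbf E\Psi m$. Here $\Psi$ is invertible and $\mathbf E$ is
diagonal with entries in $\{1,E\}$. We are given a column $\bar z$ over
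$D_S$ with $\varphi(\bar z)=\mathbf E\Psi\bar z$. Lift it to a column $z$
over $\Prism_S$. If the $j$th entry of $\mathbf E$ is $E$, then by (P1)
the class of $\varphi(z_j)$ modulo $E$ lies in $pS$. So we can alter $z_j$
by a multiple of $p$ to get $\varphi(z_j)\in E\Prism_S$. Since $D_S$ has no
$u$-torsion,
\[\mathbf E^{-1}\varphi(z)-\Psi z=py\]
for some column $y$ over $\Prism_S$.

Form the free $\Prism_S$-module on $m$ and one further element $m_0$, with
$\varphi(m_0)=m_0$ and $\varphi(m)=\mathbf E(\Psi m+ym_0)$. By (P1), the
image of $\varphi$ modulo $E$ is the free $S$-module on part of a basis.
So this module is admissible in the sense of \cite{ALB}, and it comes from
a $p$-divisible group $Y$ over $S$. The element $m_0$ defines a map
$Y\to\bQ_p/\bZ_p$. On each geometric fibre in characteristic $p$ this map
is not divisible by $p$, and hence it is surjective. The preimage of $1$
under $T_pY\to\bZ_p$ is therefore a quasisyntomic cover of $S$. Over a
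test ring covering it we obtain a column $z'$ with
$\mathbf E^{-1}\varphi(z')-\Psi z'=y$. Then $z-pz'$ is the required lift.
\end{proof}

By a {\em lattice} for $L$ we mean a $k[[u]]$-submodule
$P\subseteq\Hom(L,k[[u]])$ of rank $n$ such that
\[\varpi P\subseteq P^{(p)}\subseteq P,\]
where $P^{(p)}$ is the span of the functions $f^p$ with $f\in P$. By the
Hermite normal form, the lattices are exactly the modules
$\sum_ik[[u]]\,t_i$ for $\Theta$ satisfying (A1) and (A2), and each occurs
once.

\begin{cor}\label{cor:dict}
Models of $L$ correspond bijectively to lattices for $L$. A homomorphism
$L_1\to L_2$ extends to given models if and only if it pulls $P_2$ back
into $P_1$. In Proposition \ref{prop:points}, the point
$g\in L=\cG(\cO_\Omega)$ corresponds to $f\mapsto f(g)$.
\end{cor}

\begin{proof}
The constant group scheme $L$ has module $\Hom(L,k[[u]])$. For a model
$\cG$, the map $L\to\cG$ gives a map $P\to\Hom(L,k[[u]])$. All $p^n$
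elements of $\Hom_\varphi(P,\cO_\Omega^\flat)$ factor through its image.
So the image has rank $n$, and the map is injective. Conversely, a lattice
gives a group scheme $\cG$ of order $p^n$ and a map $L\to\cG$. This map is
an isomorphism on generic fibres, because $P$ separates the points of $L$.
The remaining statements follow from (P4) and naturality.
\end{proof}

\subsection{Bilinear maps}

Multilinear maps of group schemes have been studied through Dieudonn\'e
theory by Hedayatzadeh \cite{He}. We need a criterion over $R$, in terms of
lattices. We regard $P\otimes_{k[[u]]}P$ and $A\otimes_RA$ as sets of
functions on $L\times L$.

\begin{prop}\label{prop:bilinear}
Let $A$ be a model of $L$ with lattice $P$, and let $\beta:L\times L\to L$
be bilinear. Then $\beta^*A\subseteq A\otimes A$ if and only if
$\beta^*P\subseteq P\otimes P$.
\end{prop}

\begin{proof}
Given $\xi,\eta\in\cG(S)=\Hom_\varphi(P,D_S)$, multiplication in $D_S$
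defines $\xi\eta\in\Hom_\varphi(P\otimes P,D_S)$. Extend it
$k((u))$-linearly. At a geometric point where $\xi,\eta$ become $a,b\in L$,
the element $\xi\eta(\beta^*f)$ becomes $f(\beta(a,b))$.

Suppose that $\beta^*P\subseteq P\otimes P$. Let $S$ be a test ring
covering $A\otimes A\otimes\cO$, and let $\xi,\eta$ be the two projections.
Then $\xi\eta\circ\beta^*$ is a point of $\cG(S)$, that is, a ring map
$A\to S$. It agrees with $\beta^*:A\to K^{L\times L}\subseteq S[1/p]$ at
every geometric point, so the two are equal. By faithful flatness,
$\beta^*A\subseteq S\cap K^{L\times L}=A\otimes A$.

Suppose conversely that $\beta^*A\subseteq A\otimes A$. For any $\xi,\eta$
we then have a point $\beta(\xi,\eta):P\to D_S$. After inverting $u$, both
$\beta(\xi,\eta)$ and $\xi\eta\circ\beta^*$ send each $x_i$ to a solution
of $w^p=w$. These solutions agree at geometric points, so by (P2) the two
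maps are equal. Hence $\xi\eta(\beta^*P)\subseteq D_S$. If $\beta^*P$ were
not contained in $P\otimes P$, there would be an element of $P\otimes P$,
not divisible by $u$, that $\xi\eta$ sends into $uD_S$. Put
$\bar S=S\otimes_\cO k$. It is enough to find $S,\xi,\eta$ for which
\begin{equation}\label{eq:inj}
\xi\eta:P/uP\otimes_kP/uP\longrightarrow\Prism_{\bar S}/p
\end{equation}
is injective.

Take $X\to X'$ as in (P4). Multiplication by $p$ on $X$ factors through an
isogeny $X'\to X$, which maps $X'[p]$ to $\cG$. The corresponding map
$P=\fM(X)/\fM(X')\to\fM(X')/p$ is multiplication by $p$. It is injective,
and its cokernel $\fM(X')/p\fM(X)$ has no $u$-torsion. So $P/uP$ embeds in
$\fM(X')/(p,u)$.

Let $S_1$ be a test ring covering $T_pX'$ over $\cO$. Its universal point
gives a point of $\cG(S_1)$. By (P3) over $k$, the module $\fM(X')/u$ is
$\Hom(T_pX'_k,\cO^{\rm pris})$, and it maps to $\Prism_{\bar S_1}$ by
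evaluation at the universal point. The sheaf $\cO^{\rm pris}$ has no
$p$-torsion. So a homomorphism whose value at that point is divisible by
$p$ is itself divisible by $p$. Thus $P/uP\to\Prism_{\bar S_1}/p$ is
injective. Finally, take $S=S_1\widehat\otimes_\cO S_1$ with its two points
$\xi,\eta$. By the K\"unneth formula \cite[\S3]{ALB},
$\Prism_{\bar S}/p=\Prism_{\bar S_1}/p\otimes_k\Prism_{\bar S_1}/p$, and so
(\ref{eq:inj}) is injective.
\end{proof}

\section{Generators in the Elementary Abelian Case}

Fix $\Theta$ satisfying (A1) and (A2). Let $P=\sum_ik[[u]]\,t_i$ be its
lattice, and let $A$ be the corresponding model of $L$. Let $P_\infty$ be
the $\cO^\flat$-span of $P$. For a function $f:L\to\cO^\flat$, write
$f^\sharp$ for the function $g\mapsto f(g)^\sharp$, and define
\[B=\cO[\,f^\sharp:f\in P_\infty\,]\subseteq\cO^L .\]
This section is devoted to the following result, whose proof is completed
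in \S3.2.

\begin{thm}\label{thm:gen}
We have $A\otimes_R\cO=B$. Moreover, the monomials
$\tau_1^{i_1}\cdots\tau_n^{i_n}$ with $0\leq i_j<p$ form an $R$-basis of
$A$.
\end{thm}

\subsection{The structure of $B$}

For $f:L\to\cO^\flat$ put $Vf=(\varpi f)^{1/p}$. The operator $V$ is
additive, and
\[V^if=\varpi^{(1-p^{-i})/(p-1)}f^{1/p^i}.\]
Condition (A1) says that $P_\infty$ is stable under $f\mapsto f^p$, and
(A2) says that it is stable under $V$.

The map $\sharp$ is not additive, and its failure involves $p$-power roots,
which do not lie in $B$. Our first lemma shows that the binomial
coefficients exactly pay for replacing these roots by powers of $V$.

\begin{lem}\label{lem:sum}
For any $f,h:L\to\cO^\flat$, the function $(f+h)^\sharp-f^\sharp-h^\sharp$
is a limit of $\cO$-linear combinations of monomials in the
$(V^if)^\sharp$ and $(V^ih)^\sharp$, $i\geq1$. Each monomial has degree at
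least $p$ and involves both $f$ and $h$.
\end{lem}

\begin{proof}
Expand (\ref{eq:sharp}). The two extreme terms are $f^\sharp$ and
$h^\sharp$. The others are
\[\binom{p^r}{a}\bigl(f^{a/p^r}h^{b/p^r}\bigr)^\sharp,
\qquad a+b=p^r,\quad a,b>0 .\]
Write $a/p^r=\sum_{i=1}^ra_ip^{-i}$ and $b/p^r=\sum_{i=1}^rb_ip^{-i}$ in
base $p$, and put $s=\sum_i(a_i+b_i)$. Since $\sum_i(a_i+b_i)p^{-i}=1$,
\[\prod_i(V^if)^{a_i}(V^ih)^{b_i}
=\varpi^{(s-1)/(p-1)}f^{a/p^r}h^{b/p^r}.\]
By Legendre's formula, the exponent of $p$ in $\binom{p^r}{a}$ is also
$(s-1)/(p-1)$. This exponent is a positive integer, so $s\geq p$. As
$\varpi^\sharp$ is $p$ times a unit, our term is a unit multiple of
$\prod_i((V^if)^\sharp)^{a_i}((V^ih)^\sharp)^{b_i}$.
\end{proof}

The ring $B$ separates the points of $L$. So it contains $p^N\cO^L$ for
some $N$, and it is closed in $\cO^L$. The translate of $f\in P_\infty$ by
$g$ is $f+f(g)$. Lemma \ref{lem:sum}, with $h$ constant, therefore shows
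that $B$ is stable under translations.

We will argue by induction on $n$. Put $C=\langle g_n\rangle$, $t=t_n$ and
$l=l_n$. The elements of $P$ that vanish on $C$ form the lattice
$P'=\sum_{i<n}k[[u]]\,t_i$ for $L/C$. Let $A'\subseteq A$ and
$B'\subseteq B$ be the rings attached to $P'$. When $n=1$ these are $R$ and
$\cO$. Note that $t^\sharp=\pi^l[x_n]$ on $C$.

\begin{lem}\label{lem:structure}
{\rm(i)} Let $M\subseteq B$ be a $B'$-submodule whose restriction to each
coset of $C$ equals that of $B$. Then $M=B$.

{\rm(ii)} Let $\sigma\in B$, and suppose that $v(\sigma(g)-\sigma(g'))=l$
whenever $g\neq g'$ lie in one coset of $C$. Then
$1,\sigma,\ldots,\sigma^{p-1}$ is a $B'$-basis of $B$. This applies to
$\sigma=t^\sharp$.
\end{lem}

\begin{proof}
Let $J_g$ be the ideal of $B'$ consisting of the functions that vanish on
$g+C$. For some $N$, the ideal $J_0B$ contains $p^N$ times every function
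vanishing on $C$. So it is closed. Any $f\in P_\infty$ is $ct+f'$ with
$c\in\cO^\flat$ and $f'\in P'_\infty$, and Lemma \ref{lem:sum} gives
\[f^\sharp\equiv c^\sharp t^\sharp\bmod J_0B .\]
Taking $f=t^p$, we find $(t^\sharp)^p\equiv\pi^{(p-1)l}t^\sharp$. So
$B/J_0B$ is spanned over $\cO$ by $1,t^\sharp,\ldots,(t^\sharp)^{p-1}$.
These functions are linearly independent on $C$. Hence $J_0B$ is the kernel
of restriction to $C$. By translation, $J_gB$ is the kernel of restriction
to $g+C$.

In (i) we therefore have $B=M+J_gB$ for every $g$. So $B/M$ is unchanged on
multiplication by the product of the $J_g$ over all cosets. That product is
zero, and (i) follows.

The restriction of $B$ to $g+C$ has a basis consisting of the powers of a
translate of $\pi^l[x_n]$. Its Vandermonde determinant has valuation
$\binom p2l$. The determinant of $1,\sigma,\ldots,\sigma^{p-1}$ on $g+C$
has the same valuation, so these functions also form a basis. Now (i) gives
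(ii). For the last statement, note that
$t^\sharp(g+ag_n)-t^\sharp(g)\equiv[a]\pi^l\bmod p$ and that $l<e$.
\end{proof}

In particular, $B$ is obtained from $\cO$ by adjoining roots of monic
polynomials one at a time. So $B$ is quasisyntomic.

\subsection{Comparison with the model}

\begin{lem}\label{lem:inclusion}
$A\subseteq B$.
\end{lem}

\begin{proof}
Let $S$ be a test ring covering $B$ in which every element of $B$ has
compatible $p$-power roots, and write $D=D_S$. We construct
$\xi\in\Hom_\varphi(P,D)$ which, at any geometric point lying over
$g\in L$, becomes $f\mapsto f(g)$. This suffices. Indeed, by Proposition
\ref{prop:points}, $\xi$ defines a ring map $A\to S$. It agrees with the
inclusion $A\subset B[1/p]\subseteq S[1/p]$ at every geometric point, so
$A\subseteq S\cap B[1/p]=B$.

Fix $f\in P_\infty$. For $r\geq0$ choose $w_r\in S^\flat$ with
$w_r^\sharp=(V^rf)^\sharp$, and use the same letter for its image in $D$.
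Put $n_r=(p^r-1)/(p-1)$. We have $f=(V^rf)^{p^r}/\varpi^{n_r}$, which
suggests the definition
\begin{equation}\label{eq:xi}
\xi(f)=\lim_{r\to\infty}\ w_r^{p^r}/\varpi^{n_r}.
\end{equation}

We first show that the terms lie in $D$ and converge. Let $r\geq1$, and put
$a=w_r^p$ and $b=\varpi w_{r-1}$ in $S^\flat$. Then $a^\sharp=b^\sharp$, so
$[a]-[b]=Ey$ for some $y\in\Prism_S$. In particular $a$ and $b$ both lie in
$\varpi D$. Applying $\delta$ gives
\[\frac{[a]^p-[b]^p-([a]-[b])^p}{p}=\varphi(E)\,\delta(y)+\delta(E)\,y^p .\]
The left side is a homogeneous polynomial of degree $p$ in $[a],[b]$ with
integer coefficients. So its image in $D$ lies in $\varpi^pD$, as does that
of $\varphi(E)$. Since $\delta(E)$ is a unit, the image $\bar y$ of $y$ in
$D$ satisfies $\bar y^p\in\varpi^pD$. Now $n_r=p^{r-1}+n_{r-1}$, so the
difference between consecutive terms of (\ref{eq:xi}) is
\[(a-b)^{p^{r-1}}/\varpi^{n_r}=\bar y^{\,p^{r-1}}/\varpi^{n_{r-1}} .\]
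For $r=1$ this is $\bar y$. For $r\geq2$ it lies in
$\varpi^{p^{r-1}-n_{r-1}}D$. The exponent is positive and tends to
infinity, because $p$ is odd. Hence $\xi(f)\in D$ exists.

Next consider the ideal $\fn=\{w\in D:w^p\in\varpi^pD\}$, which contains
$\varpi D$. Changing $w_r$ by an element of $\fn$ changes the $r$th term of
(\ref{eq:xi}) by an element of $\varpi^{p^r-n_r}D$, for $r\geq1$. So
$\xi(f)$ depends only on the images of the functions $(V^rf)^\sharp$ under
the ring map
\[\nu:B/p\longrightarrow S/p\longrightarrow D/\varpi\longrightarrow D/\fn .\]
For $i\geq1$ and $h\in P_\infty$, the $p$th power of $(V^ih)^\sharp$ is
$\pi^e(V^{i-1}h)^\sharp\in pB$. Any lift of $(V^ih)^\sharp$ from $D/\varpi$
to $D$ thus has its $p$th power in $\varpi D$. A product of at least $p$
such lifts lies in $\fn$. So $\nu$ kills every monomial occurring in Lemma
\ref{lem:sum}. Since $pB$ is open in $\cO^L$, it also kills the limit. Thus
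$f\mapsto\nu(f^\sharp)$ is additive on $P_\infty$, and hence so is $\xi$.

For $c\in\cO^\flat$ we have $V^r(cf)=c^{1/p^r}V^rf$, which gives
$\xi(cf)=c\,\xi(f)$. We also have $V^r(f^p)=\varpi^{1/p^r}V^{r-1}f$ and
$n_r-1=pn_{r-1}$, which give $\xi(f^p)=\xi(f)^p$. Finally, take a geometric
point over $g$. The image of $w_r$ in $\cO_\Omega^\flat$ has the same
$\sharp$ as $(V^rf)(g)$, so the two are congruent modulo $\varpi$. By
(\ref{eq:xi}), $\xi(f)$ becomes $f(g)$. The restriction of $\xi$ to $P$ is
the map we wanted.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:gen})]
Suppose first that $n=1$. By \cite{TO}, the models are the rings
$A_j=R[\pi^j[x_1]]$ with $0\leq j\leq e/(p-1)$. The lattices are the modules
$u^lk[[u]]\,x_1$, with $l$ in the same range. So Corollary \ref{cor:dict}
gives a permutation $l\mapsto j(l)$ of this finite set. Lemma
\ref{lem:inclusion} says that $j(l)\geq l$. Hence $j(l)=l$, and
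$A\otimes\cO=B$.

Now let $n>1$. The restriction of $A$ to $C$ is a model of $C$. By
Corollary \ref{cor:dict} and the case $n=1$, it lies in $R[\pi^j[x_n]]$
exactly when $j\leq l$. So it equals $R[\pi^l[x_n]]$. Thus $A\otimes\cO$
and $B$ have the same restriction to $C$. Both rings are stable under
translation, so they have the same restriction to every coset. By
induction and Lemma \ref{lem:inclusion},
\[B'=A'\otimes\cO\subseteq A\otimes\cO\subseteq B .\]
Lemma \ref{lem:structure}(i) now gives $A\otimes\cO=B$.

It remains to descend to $R$. The elements $\pi^j$ with $j\in\bZ[1/p]$ and
$0\leq j<1$ form a topological $R$-basis of $\cO$. Let $\rho:\cO\to R$ be
the coefficient of $\pi^0$. Composition with $\rho$ maps $A\otimes\cO$ into
$A$, so $\rho\circ t_i^\sharp\in A$. For $f=\sum_ja_ju^j\in k[u]$ we have
\[(f^{1/q})^\sharp\equiv\sum_j[a_j^{1/q}]\pi^{j/q}\bmod p .\]
Raising this to the power $q=p^{n-1}$ and applying $\rho$, we get
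$\rho(f^\sharp)\equiv f^\natural\bmod p^n$. So $\tau_i\in A$ by
(\ref{eq:cond}). By the same argument, $\tau_i$ lies in the model of
$L/\langle g_{i+1},\ldots,g_n\rangle$ attached to $t_1,\ldots,t_i$.
Moreover $\tau_i\equiv t_i^\sharp\bmod p$, so $\tau_i$ satisfies the
hypothesis of Lemma \ref{lem:structure}(ii) for that quotient. The
monomials in the $\tau_i$ therefore form an $\cO$-basis of
$B=A\otimes\cO$. They lie in $A$, so they form an $R$-basis of $A$.
\end{proof}

\section{Hopf Orders in Groups of Exponent $p$}

We return to the group $G$ of \S1.1 and its Lie algebra $L$.

\begin{thm}\label{thm:main}
Let $G$ be a finite group of exponent $p$ and nilpotency class less than
$p$. The map $\Theta\mapsto H_\Theta$ defined by {\rm(\ref{eq:H})} is a
bijection from the admissible matrices to the Hopf orders in $KG$. The dual
of $H_\Theta$ is $R[\tau_1,\ldots,\tau_n]$. Moreover,
$H_\Theta\subseteq H_{\Theta'}$ if and only if $\Theta'\Theta^{-1}$ has
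entries in $k[[u]]$.
\end{thm}

\begin{proof}
In the Lazard correspondence, the product of $G$ is a Lie polynomial over
$\bF_p$, while the sum and bracket of $L$ are group words \cite{Lz}. If
some operations on a finite set extend to the spectrum of an order in its
function algebra, then so do their composites. Hence the models of $G$ are
exactly the models $A$ of the additive group $L$ to which the bracket
extends.

By Corollary \ref{cor:dict}, models of the additive group correspond to
matrices $\Theta$ satisfying (A1) and (A2). By Proposition
\ref{prop:bilinear}, the bracket extends precisely when it pulls $P$ back
into $P\otimes P$. The columns of $\Theta^{-1}$ are the basis dual to
$t_1,\ldots,t_n$, so this condition is (A3). Theorem \ref{thm:gen} gives
$A=R[\tau_1,\ldots,\tau_n]$. Corollary \ref{cor:dict}, applied to the
identity map, gives the criterion for inclusion.

We must still identify $A^*$ with $H_\Theta$. An element $\sum_gh(g)g$ lies
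in $A^*$ exactly when the function $h$ lies in the inverse different of
$A$. The proof of Theorem \ref{thm:gen} shows that $R[\tau_1,\ldots,\tau_i]$
is obtained from $R[\tau_1,\ldots,\tau_{i-1}]$ by adjoining a root of a
monic polynomial $F_i$ of degree $p$. So the different of $A$ is generated
by $\prod_iF_i'(\tau_i)$, which also generates the Fitting ideal of
$\Omega_{A/R}$. Since $\mathrm{Spec}\,A$ is a group scheme, $\Omega_{A/R}$
is extended from $R$. The different is therefore generated by a power of
$\pi$. Now
\[F_i'(\tau_i)(g)=\prod_{a\in\bF_p^\times}
\bigl(\tau_i(g)-\tau_i(g+ag_i)\bigr)\]
has valuation $(p-1)l_i$. So the inverse different is $\pi^{-d}A$, and
$A^*=H_\Theta$.
\end{proof}

In particular, the partially ordered set of Hopf orders in $KG$ depends on
$K$ only through $k$ and $e$. We record two further consequences. The first
gives algebra generators inside $KG$, in the setting of \cite{GC,CS}.

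\begin{cor}
Suppose that $G=C_p^n$ and that $K$ contains the $p$th roots of unity.
Apply the construction of {\rm\S1.1} to the character group $\widehat G$,
and let $e_\chi\in KG$ be the idempotent of $\chi\in\widehat G$. As
$\Theta$ runs over the matrices satisfying {\rm(A1)} and {\rm(A2)}, the
rings
\[R\Bigl[\ \sum_\chi\tau_1(\chi)e_\chi,\ \ldots,\
\sum_\chi\tau_n(\chi)e_\chi\Bigr]\]
run over the Hopf orders in $KG$, each occurring once.
\end{cor}

\begin{proof}
We have $KG=K^{\widehat G}$ as Hopf algebras, so the Hopf orders in $KG$ are
the models of $\widehat G$. Apply Corollary \ref{cor:dict} and Theorem
\ref{thm:gen}.
\end{proof}

\begin{cor}
Let $\Gamma$ be a finite group whose largest normal $p$-subgroup $G$ has
exponent $p$ and class less than $p$. The Hopf orders in $K\Gamma$ are
exactly the orders $\bigoplus_{\gamma\in\Gamma/G}\gamma H_\Theta$, where
$\Theta$ is admissible and the span of $t_1,\ldots,t_n$ over $k[[u]]$ is
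stable under conjugation by $\Gamma$.
\end{cor}

\begin{proof}
The identity component of a model of $\Gamma$ is a normal subgroup scheme
of $p$-power order, so its points lie in $G$. The model therefore contains
the characteristic functions of the cosets of $G$. It is the product of the
translates of its restriction to $G$, and this restriction is a model of
$G$ stable under conjugation. Conversely, the translates of any such model
of $G$ make up a model of $\Gamma$. By Corollary \ref{cor:dict}, a model is
stable exactly when its lattice is.
\end{proof}

\subsection{Groups of order $p^3$}

Let $n=3$, and take $g_3$ central. Write the rows of $\Theta$ as
\[t_1=u^{l_1}x_1,\qquad t_2=u^{l_2}(x_2-\mu x_1),\qquad
t_3=u^{l_3}\bigl(x_3-\beta x_2-(\alpha-\beta\mu)x_1\bigr),\]
with $\alpha,\beta,\mu\in k[u,u^{-1}]$. The columns of $\Theta^{-1}$ are
then
\[u^{-l_1}(g_1+\mu g_2+\alpha g_3),\qquad u^{-l_2}(g_2+\beta g_3),\qquad
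u^{-l_3}g_3 .\]
Put $\wp(z)=z^p-z$. Conditions (A1) and (A2) become $0\leq(p-1)l_i\leq e$
together with
\begin{align*}
v(\wp(\mu))&\geq\max\{l_1-pl_2,\ pl_1-l_2-e\},\\
v(\wp(\beta))&\geq\max\{l_2-pl_3,\ pl_2-l_3-e\},\\
v(\wp(\alpha)-\beta^p\wp(\mu))&\geq l_1-pl_3,\\
v(\wp(\alpha)-\beta\,\wp(\mu))&\geq pl_1-l_3-e .
\end{align*}
These inequalities describe all the Hopf orders in $KC_p^3$. For the
Heisenberg group we have $[g_1,g_2]=g_3$, and (A3) adds just one more:
\[l_1+l_2\leq l_3 .\]

\section{Conclusion}

The lattice of a group scheme killed by $p$ consists of functions with
values in characteristic $p$, while its affine algebra consists of
functions with values in characteristic $0$. Theorem \ref{thm:gen} says
that one passes from the first to the second by applying $\sharp$ to each
value. Behind this is the equality of exponents in Lemma \ref{lem:sum}.

We have not solved the problem for all finite groups. Our formula uses
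additive functions with values in $k[[u]]$, so it does not reach groups of
exponent $p^2$ or more. The restriction on the class comes from the Lazard
correspondence. We also used that $p$ is odd, both for the convergence of
(\ref{eq:xi}) and for the inequality $l_i<e$. It would be interesting to
find a Witt vector form of Lemma \ref{lem:sum} that removes the restriction
on the exponent.

\end{document}
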